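# Pair Substitution Overestimates the Entropy of Chaotic Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number $N$ of iterations that Non-Sequential Recursive Pair Substitution (NSRPS) needs to reduce a sequence of length $L$ to a constant sequence. Nagaraj *et al.* [arXiv:1101.4341] proposed $N$ as a measure of complexity and observed that it follows the Lyapunov exponent of the Logistic map. Known compression bounds confine $N\log L/L$ asymptotically to $[h,2h]$, where $h$ is the entropy rate. We improve both ends. There is an absolute constant $\delta>0$ such that, for every rapidly mixing source, all limit points lie almost surely in $[(1+\delta)h,(2-\delta)h]$. Thus $N$, unlike Lempel-Ziv complexity, has a bias that no amount of data removes, even for fair coin tosses. The proof shows that the parsing learned by NSRPS is determined locally, on the scale of a bounded number of phrases. Finally, we obtain the same bounds, with the Lyapunov exponent in place of $h$, for almost every chaotic parameter of the Logistic map.

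## I. Introduction

The complexity of a time series is often estimated by converting it into symbols and compressing them. For a chaotic map with a generating partition, the quantity sought is the entropy rate $h$, which for the maps considered here equals the Lyapunov exponent $\lambda$. Lempel-Ziv complexity $C_{LZ}$ recovers it: for every ergodic source, $C_{LZ}\log L/L\to h$ almost surely [1]. All logarithms in this paper are natural.

A widely used alternative counts the iterations $N$ of NSRPS [2], an algorithm also known as Re-Pair and byte-pair encoding [3]. This measure was introduced in [4] and later named Effort-To-Compress [5]. Its agreement with $\lambda$ has been supported by numerical correlation coefficients.

In this paper, we ask whether $N$ recovers $h$ as $C_{LZ}$ does. We prove that it has the right order of growth but exceeds $hL/\log L$ by a constant factor, and that this factor also stays away from the known upper bound 2.

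The paper is organized as follows. Section II describes what earlier work gives. Section III recasts NSRPS as a process that merges intervals. Section IV states and proves the main theorem. Section V applies it to the Logistic and Skew-Tent maps, and Section VI lists open questions.

## II. Limits of the Known Bounds

Four lines of work bear on the problem.

1. Benedetto, Caglioti and Gabrielli [6] proved that repeated pair substitution makes an ergodic source asymptotically Markov. Their theorem concerns conditional entropies and says nothing about $N$.

2. A run of NSRPS describes the sequence by about $N$ binary rules, which can be stored in about $N\log_2N$ bits. Navarro and Russo [7] bounded the size of this grammar by twice the empirical entropy. These arguments give
$$h\le\liminf\frac{N\log L}{L}\le\limsup\frac{N\log L}{L}\le2h. \tag{1}$$
To our knowledge, neither constant has been improved for any memoryless source of positive entropy. Sharper bounds exist for the number of bits after further encoding [8], but they do not sharpen (1).

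3. Re-Pair can be far from the smallest grammar on specially constructed strings [9]. Such examples do not describe typical sequences.

4. Avalos and Can [10] treat the algorithm as a renormalization flow, using the largest pair count as a clock and an approximate closure of the flow equations. We use the same clock.

Both ends of (1) describe an ordered state. Put $T=h^{-1}\log L$. The lower end requires almost all final phrases to have length close to $T$. The upper end requires the same of almost all adjacent pairs of phrases. Either way, the phrase boundaries must contain a nearly periodic set.

Mixing alone does not obviously forbid this, because a small change in a text can alter its parsing arbitrarily far away [11, 12]. Our main task is to show that this rarely happens for the rules that NSRPS learns.

## III. NSRPS as a Merging Process

### A. The algorithm

At each step, NSRPS selects a most frequent pair of adjacent symbols and replaces its occurrences, from left to right, by a new symbol. Ties may be broken arbitrarily, and frequencies may be counted with or without overlaps. For example,
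$$00100101\mapsto02022\mapsto332\mapsto42\mapsto5,$$
so $N=4$.

Each current symbol stands for an interval of the input, which we call a *token*. The endpoints of tokens are *cuts*. After two steps above, the tokens are $001\,|\,001\,|\,01$.

Let $f_j$ be the frequency of the pair selected at step $j$. We call $h^{-1}\log(L/f_j)$ the *clock* of that step. *Time $s$* is the moment when all steps with clock at most $s$ have been performed. The following observations will be used throughout.

1. The $f_j$ do not increase [7], because every new pair contains the new symbol.

2. Step $j$ shortens the sequence by at least $f_j/2$. Hence at most $2e^{hs}$ steps occur by time $s$. At time $s$, each pair occurs at most $2Le^{-hs}$ times.

3. Apply a fixed list of rules to any text. As long as $u$ and $v$ remain cuts, the symbols between them are those obtained by applying the rules to that interval alone (compare [11]). Indeed, no replacement has crossed $u$ or $v$, and a surviving cut inside a block $AA\cdots A$ is preceded by an even number of its $A$'s.

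4. Call two texts *locked* on an interval if it lies between two common cuts $u<w$ and the texts agree on $[u,w)$. By observation 3 their parsings agree there. Suppose a step deletes $u$ in either text. If its pair is $AB$ with $A\ne B$, the next cut survives in both texts. If its pair is $AA$, the far end of the block of $A$'s starting at $u$ survives in both, provided it precedes $w$. We move $u$ to that cut, treat $w$ symmetrically, and call $u,w$ the *fronts*.

A *schedule* is a list of rules with non-increasing integer frequencies in $[\sqrt L,L]$, having at most $2e^{hs}$ rules by each time $s$. There are $\exp O(\sqrt L\log L)$ schedules. The steps of NSRPS up to time $T/2$ form the *learned schedule*.

For a given schedule and text, $B_s$ denotes the set of cuts at time $s$.

### B. Sources and information length

Let $X=(X_i)_{i\in\mathbb Z}$ take values in a finite alphabet $\mathcal A$, and write $X[u,v)=X_u\cdots X_{v-1}$. Let $\beta(n)$ be the supremum over $k$ of the total variation distance between the joint law of $(X_i)_{i<k}$ and $(X_i)_{i\ge k+n}$ and the product of their laws.

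We call $X$ **rapidly mixing** if its law is invariant under some shift $p\ge1$, its entropy rate $h$ is positive, and $\beta(n)=O(n^{-k})$ for every $k$. This includes irreducible finite Markov chains of positive entropy, started in equilibrium on one cyclic class. Whenever we use invariance, translations are by multiples of $p$.

For every $k$, uniformly in $u$, $w$ and $q\ge1$,
$$P(X[u,u+n)=w)=O(n^{-k}),\qquad P(X[u,u+n)=X[u+q,u+q+n))=O(n^{-k}). \tag{2}$$
For the first bound, inspect about $\sqrt n$ nonconstant coordinates spaced about $\sqrt n$ apart. In the second event, the first $n/4$ symbols recur at the least multiple of $q$ that is at least $n/2$. The first bound and mixing then apply.

In particular, $X$ almost surely has no periodic half-line, so schedules act unambiguously on it.

Put $\mu(w)=p^{-1}\sum_{i=0}^{p-1}P(X[i,i+|w|)=w)$. The *information length* of an interval is
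$$\ell(u,v)=-h^{-1}\log\mu(X[u,v)).$$
It is monotone under inclusion. The *sum* at a cut is the information length of the union of its two adjacent tokens.

A quantity is *negligible* if it is $O(T^{-k})$ for every $k$, uniformly in the positions, times and schedules under discussion. A *large time* is one in $[T^c,T/2]$, for an arbitrary fixed $c>0$. Statements about all intervals or cuts refer to those within distance $T^6$ of any given position. We omit immaterial integer parts.

**Lemma 1.** *There is $\sigma=T^{o(1)}$, with $\sigma\ge\log^2T$, such that outside a negligible event, for all $u<v<w$:*

*(a) $|\ell(u,w)-\ell(u,v)-\ell(v,w)|\le\sigma$;*

*(b) $|\ell(u,v)-(v-u)|\le o(1)(v-u)+\sigma$;*

*(c) no word of length $\sigma$ occurs twice.*

*Proof.* Choose a multiple $g=T^{o(1)}$ of $p$, with $g\ge\log^2T$, so large that $\beta(g)$ and the bounds (2) at $n=g$ are negligible. Set $\sigma=g^5$. Then (c) holds.

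For two laws $P,Q$ on a finite set,
$$P\{w:Q(w)>e^gP(w)\}\le e^{-g},\qquad P\{w:P(w)>2Q(w)\}\le2\|P-Q\|_{TV}.$$
Outside a negligible event, the first inequality shows that $h\ell(u,v)$ is within $O(g)$ of minus the logarithm of the true probability of the observed word. It also shows that deleting $g$ coordinates changes this logarithm by $O(g)$: take $Q$ uniform on the deleted coordinates.

Delete the $g$ coordinates after $v$, and compare the remaining law with the product law by both inequalities. This gives (a) with error $O(g)$.

For (b), use blocks of length $g^2$. Their information lengths have mean $(1+o(1))g^2$ and are $O(g^2)$ outside a negligible event. Alternate blocks are independent up to negligible error. For an interval containing at least $g^2$ blocks, Hoeffding's inequality bounds the probability of a relative deviation $g^{-1/2}$ by $e^{-\Omega(g)}$. Adding the blocks costs $O(g)$ per block. Shorter intervals have $\ell=O(g^4)$. ∎

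### C. Tokens keep pace with the clock

We first need a crude form of locality. Its proof uses the increasing-chain argument familiar from random sequential adsorption [13].

**Lemma 2.** *Fix a schedule, a position $z$ and a large time $t$. Outside a negligible event determined by $X[z-t^4,z+t^4)$, all texts containing this window have the same cuts in $[z-t^3,z+t^3]$ up to time $t$. Their tokens there are shorter than $2t$.*

*Proof.* The rules create at most $2e^{ht}$ words by time $t$. Consider the prefixes and suffixes of length $2t$ of these words. By Lemma 1(b), a word of this length in the window has $\mu\le e^{-1.5ht}$. Hence, outside a negligible event, none of these prefixes and suffixes occurs in the window.

Take two texts containing the window, and start the fronts at its ends. Tokens inside the window are shorter than $2t$. By Lemma 1(c), a step moves a front by less than $3t$.

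Between the left end and $z-t^3$, place $k$ translates $V_1,\dots,V_k$ of an interval of length $8t$, separated by gaps of about $t$. Label each subinterval by the index of the rule that reduces its word, taken alone, to a single symbol, if there is such a rule. Each $V_i$ has at most $m=100t^2$ subintervals.

To cross $V_i$, the front must stop in its middle half and later be deleted. The token then created lies in $V_i$. So crossing all the $V_i$ requires one subinterval from each, with strictly increasing labels.

Subintervals chosen uniformly and independently have identically distributed labels, independent up to negligible error. They increase with probability at most $1/k!$. The probability that some choice increases is therefore at most $m^k/k!$, plus a negligible term. Take $k=3m$, which fits because $kt=O(t^3)$. The right front is treated in the same way. ∎

The learned schedule depends on the sample $X[0,L)$. The next lemma removes this difficulty.

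**Lemma 3.** *For each $L$, fix at most $\exp(L^{0.6})$ events, each depending on at most $T^5$ consecutive symbols. Almost surely, for all large $L$, the frequency of each event along the sample is within $L^{-0.1}$ of its probability averaged over the $p$ phases.*

*Proof.* Split the positions into residue classes modulo a multiple $q\approx L^{0.1}$ of $p$. Within each class, couple the windows to independent ones. The total coupling error is $O(L\beta(q/2))$. Hoeffding's inequality bounds each deviation probability by $\exp(-\Omega(L^{0.7}))$. Take a union bound and apply Borel-Cantelli. ∎

**Lemma 4.** *Almost surely, for all large $L$, the learned schedule has the following properties on a fresh copy of $X$. Outside a negligible event, at every large time $s$:*

*(a) every token has $\ell\le s+\sigma$;*

*(b) every sum is at least $s-\sigma$;*

*(c) every token has $\ell\ge s/5$, and so has ordinary length between $s/6$ and $2s$.*

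*The negligible bound does not depend on the sample.*

*Proof.* By monotonicity, it suffices to prove (a) and (b) at integer times with $\sigma-1$ in place of $\sigma$.

(a) There are at most $2e^{hs}+|\mathcal A|$ token words. Those with $\mu<e^{-h(s+\sigma-1)}$ have total probability $O(e^{-h\sigma})$ at any given position.

(b) At most $2Te^{h(s-\sigma+1)}$ words have length at most $2T$ and information length below $s-\sigma+1$. By observation 3, each is the word of at most one pair at time $s$. By observation 2, each such pair occurs at most $2Le^{-hs}$ times in the sample. These violations therefore have frequency $O(Te^{-h\sigma})$.

Lemma 2, with $t=T/2$, expresses a violation as an event on a finite window, apart from a negligible exception. Lemma 3, applied to all schedules together, converts the frequency bound into a probability bound.

Parts (a) and (b) have the following consequence, since the cuts present just before a step of clock $s'$ belong to $B_{s'-1}$.

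> $(*)$ Just before a step of clock $s'$, all sums are at least $s'-2\sigma$. Every cut deleted by that step has sum at most $s'+\sigma$.

(c) Suppose that the token ending at $x$ at time $s$ has $\ell<s/5$. Follow the token $Q$ beginning at $x$. It has $\ell\le s/2+\sigma$ at time $s/2$, and $\ell\ge0.8s-O(\sigma)$ at time $s$.

By $(*)$ at $x$, each neighbour that $Q$ absorbs in between has $\ell\le s/5+O(\sigma)$. So $Q$ absorbs at least two. The cut between the first two had sum at most $0.4s+O(\sigma)$ at time $s/2$, contradicting (b). ∎

## IV. Results and Discussion

**Theorem 1.** *There is an absolute constant $\delta>0$ with the following property. For every rapidly mixing source, NSRPS applied to $X[0,L)$ satisfies, almost surely and for every way of breaking ties,*
$$(1+\delta)h\le\liminf_{L\to\infty}\frac{N\log L}{L}\le\limsup_{L\to\infty}\frac{N\log L}{L}\le(2-\delta)h.$$

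The main ingredient is a locality theorem. From now on, fix a schedule satisfying Lemma 4 and apply it to a fresh copy of $X$. Let $e(s,r)$ be the least probability of error with which $B_s\cap[z-s,z+s]$ can be guessed from $X[z-r,z+r)$, maximized over $z$.

**Theorem 2.** *There is an absolute constant $R_0$ such that, for every fixed $R\ge R_0$ and all large $L$,*
$$e(T/2,RT/2)\le R^{-3}.$$

We first show that influence travels only along monotone runs of sums. We then bound these runs in two stages.

### A. Influence travels along monotone runs

A *$V$-copy* $X'$ of $X$ is a conditionally independent copy given the symbols in $V$. We use two elementary facts.

- Suppose $V$ contains an interval $I$ enlarged by $r+3s$ on both sides. Then $X$ and $X'$ are locked on $I$ at time $s$, except with probability $O(1+|I|/s)\,e(s,r)$ plus a negligible term. Indeed, both texts produce the same guesses on $I$ and on the next $2s$ positions at either end.
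- If $X$ and its $[z-r,z+r)$-copy are locked on $[z-s,z+s]$ except with probability $\varepsilon$, for every $z$, then $e(s,r)\le\varepsilon$. Use the conditionally most likely guess.

An *$s$-run* is a list $x_0<\dots<x_n$ of consecutive cuts of $B_s$ whose sums $d_i=\ell(x_{i-1},x_{i+1})$, $0<i<n$, are at most $1.02s$ and are monotone up to $3\sigma$. This means that $d_i\le d_j+3\sigma$ for all $i<j$, or for all $i>j$. The run *covers* the subintervals of $(x_0,x_n)$.

**Lemma 5.** *Let $s\le s'\le1.01s$ be large times. Suppose two texts satisfy the conclusions of Lemmas 1 and 4 and are locked on $[u,w]$ at time $s$, where $w-u\ge2\Lambda+10s$. Then either they are locked on $[u+\Lambda,w-\Lambda]$ at time $s'$, or they have a common $s$-run, on common text, covering $(u,u+\Lambda)$ or $(w-\Lambda,w)$.*

*Proof.* By Lemma 1(c), no pair $AA$ occurs at these times. So a front moves one token at a time.

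Three consecutive tokens of $B_s$ have $\ell\ge1.2s-O(\sigma)$. Hence every token created during $(s,s']$ consists of exactly two tokens of $B_s$. The successive positions $x_0,x_1,\dots$ of a front are therefore consecutive cuts of $B_s$.

If $x_i$ is deleted at clock $\tau_i$, then $(*)$ gives $\tau_i-2\sigma\le d_i\le\tau_i+\sigma$. The $\tau_i$ do not decrease, so the positions form an $s$-run. Apply this to the first front that passes $u+\Lambda$ or $w-\Lambda$. ∎

### B. Almost linear range, and absence of ties

**Lemma 6.** *Let $s$ be a large time, $\sigma\le\Delta\le s\le r$, and let $e(s,r)$ be negligible. Let an event $A$ and a number $y$ be determined by the symbols before $x+r$, up to a negligible event. Then*
$$E\Big[\mathbf 1_A\,\#\{v\in B_s\cap[x+3r,x+T^2]:|\ell(x,v)-y|\le\Delta\}\Big]\le O(\Delta/s)P(A)+\text{negligible}.$$

*Proof.* First fix $y$ and $z$. We claim that the expected number of $v\in B_s\cap(z,z+T^2]$ with $\ell(z,v)=y+O(\Delta)$ is $O(\Delta/s)$.

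This expectation is unchanged when $z$ is translated, so average it over the translates in an interval of length $s$. By Lemma 1, all the cuts counted lie in an interval of length $O(s)$. By Lemma 4(c), there are $O(1)$ of them. Each is counted for only $O(\Delta)$ values of $z$. This proves the claim.

Now take $z=x+r+\sigma$. Then $\ell(x,v)=\ell(x,x+r)+\ell(z,v)+O(\sigma)$. The relevant cuts $v$ can be guessed from the symbols after $z$. Up to negligible error, these symbols are independent of $A$, $y$ and $\ell(x,x+r)$. Apply the claim. ∎

**Lemma 7.** *For every $\gamma>1$, $e(t,t^\gamma)$ is negligible at all large times $t$.*

*Proof.* Call $\gamma$ *admissible* if the assertion holds for every choice of $c$ in the definition of large times. By Lemma 2, $4$ is admissible.

Let $\gamma\in(1,4]$ be admissible and let $\varepsilon>0$ be small. For a large time $s$, put
$$s_0=(s/10)^{1/\gamma},\qquad\Delta=s_0s^{-\varepsilon},\qquad m=\lceil\log T\rceil.$$

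Consider an $s$-run with at least $Cms/\Delta$ cuts, for a large constant $C$. Its sums are monotone up to $3\sigma$ and lie in an interval of length less than $s$. So some $2m$ consecutive sums lie within $\Delta$ of one integer $y$. Taking every second cut gives points $v_0<\dots<v_m$ of $B_{s_0}$, with gaps between $s/2$ and $2s$, such that
$$|\ell(v_i,v_{i+1})-y|\le\Delta\qquad(0\le i<m).$$

Fix $v_0$ and $y$. Let $A_i(v)$ be the event that such a sequence exists up to index $i$, with $v_i=v$. Lemma 6 at time $s_0$, with $r=s/10$, gives
$$\sum_vP(A_{i+1}(v))\le O(s^{-\varepsilon})\sum_vP(A_i(v))+\text{negligible}.$$
After $m$ steps the bound is negligible, and it remains so on summing over $v_0$ and $y$. Thus, outside a negligible event, every $s$-run spans less than $s^{2-1/\gamma+2\varepsilon}$.

Let $D=t^{2-1/\gamma+3\varepsilon}$. By admissibility, $X$ and its $[z-2D,z+2D)$-copy are locked on $[z-D,z+D]$ at time $t^{1/\gamma}$, outside a negligible event. Apply Lemma 5 $O(\log T)$ times with $\Lambda=t^{2-1/\gamma+2\varepsilon}$. The texts are then locked on $[z-t,z+t]$ at time $t$.

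So every exponent above $2-1/\gamma$ is admissible. The iterates of $\gamma\mapsto2-1/\gamma$ decrease to 1. ∎

**Lemma 8.** *With probability $1-O(T^{-1/3})$, at all times in $[T^{0.98},T/2]$, adjacent cuts within distance $T^{1.01}$ of a given position have sums differing by more than $\sqrt T$.*

*Proof.* Put $s_0=T^{0.97}$ and $r=T^{0.975}$. By Lemma 7, $e(s_0,r)$ is negligible. A violation gives points $x_0<x_1<x_2<x_3$ of $B_{s_0}$ with $x_3-x_2\ge3r$ and
$$|\ell(x_2,x_3)-\ell(x_0,x_1)|\le2\sqrt T.$$
The expected number of triples $x_0,x_1,x_2$ of such cuts in the window is $O(T^{0.12})$. By Lemma 6, the fourth point contributes a factor $O(T^{-0.47})$. ∎

When this conclusion holds, the sums along a run change by more than $\sqrt T$ at every step, always in the same direction. We call such a run *strict*.

### C. A strict run determines its later sums

A strict run merges in alternate pairs and produces another strict run. A distant change can alter which cuts survive, but the later sums still interlace.

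**Lemma 9.** *There is an absolute constant $C_1$ with the following property. Assume the conclusions of Lemmas 1 and 4. Let $s\le t$ be large times, and let $x_0<\dots<x_n$ be a strict $s$-run with $x_n-x_0\ge C_1t$. Suppose the sums of $B_t$ in $(x_0,x_n)$ are at most $1.02t$. Then they lie on both sides of a number that depends only on $s$, $t$, the $x_i$ and the text between them.*

*Proof.* Assume the sums increase; the other case is symmetric. Put
$$Y_i=\ell(x_0,x_i),\qquad\theta_j=2^js,\qquad D_j(i)=Y_{i+2^j}-Y_{i-2^j}.$$
Then $D_j(i)=\ell(x_{i-2^j},x_{i+2^j})+O(\sigma)$ and
$$D_{j+1}(i)=D_j(i-2^j)+D_j(i+2^j).$$
By induction, $D_j(i)\in[0.99\theta_j,1.03\theta_j]$ and $D_j(i+1)-D_j(i)>\sqrt T/2$.

Let $b_0=s$ and $b_{j+1}=1.1\theta_j$. We claim that if $b_j\le t$, the cuts at time $b_j$ are the $x_i$ with $i$ in one residue class modulo $2^j$, apart from indices within $O(2^j)$ of either end. This is true for $j=0$.

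Assume it for $j$, and call these cuts $y_k$. Each piece $[y_k,y_{k+1})$ has $\ell\ge\theta_j/5$, so three consecutive pieces have $\ell\ge1.18\theta_j$. If $b_{j+1}\le t$, then at time $b_{j+1}$:

1. Two consecutive $y_k$ cannot both be gone, by Lemma 4(a).
2. Three consecutive $y_k$ cannot all remain, by Lemma 4(b).
3. If $y_k$ and $y_{k+1}$ both remained, then $y_{k+2}$ would be gone. When it was deleted, its sum exceeded that of $y_{k+1}$ by at least $\sqrt T/2-O(\sigma)$. This contradicts $(*)$.

Hence alternate cuts remain, except for a bounded number at each end. This proves the claim.

Choose the least $j$ with $t\le1.1\theta_j$, so that $b_j\le t$. At time $t$, no $y_k$ away from the ends is missing. Otherwise a surviving neighbour would have sum at least $1.18\theta_j>1.02t$.

The sums of $B_t$ in the middle are therefore $D_j(i)+O(\sigma)$, with $i$ in one class modulo $2^j$. We have $2^j\le2t/s$ and $n\ge C_1t/(2s)$. For large $C_1$, this class has members in the middle range on both sides of $\lfloor n/2\rfloor$. The required number is $D_j(\lfloor n/2\rfloor)$. ∎

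### D. Proof of Theorem 2

We prove the following contraction, for an absolute $R_0$ and all large $L$. If $R_0\le R\le T^{0.01}$, $s\ge T^{0.98}$ and $t=Rs\le T/2$, then
$$e(s,Rs)\le R^{-3}\quad\Longrightarrow\quad e(t,R^{1/4}t)\le R^{-3/4}. \tag{3}$$
All constants in this subsection are absolute. Negligible terms and the error in Lemma 8 are at most $R^{-30}$ for large $L$.

*Step 1: two copies give overlapping ranges of sums.* Fix $\tau\in[s,t]$. Let $W$ be an open interval of length $C_2t\log R$, with $C_2$ large, and let $V$ be $W$ enlarged by $4t$ on both sides.

If a $\tau$-run covers $W$, let $J$ be the smallest closed interval containing the sums of $B_\tau$ in $W$. Otherwise leave $J$ undefined. Define $J'$ likewise for a $V$-copy.

Except with probability $R^{-1.9}$, both texts satisfy Lemmas 1, 4 and 8 and are locked on $W$ at time $s$. Apply Lemma 5 $O(\log R)$ times with $\Lambda=(C_1+4)t$, until time $\tau$ is reached. There are two possibilities.

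- The texts remain locked on a central interval of length $10t$. Then they share a sum there.
- At some time $s'\le\tau$ they share a strict $s'$-run inside $W$ spanning at least $C_1t$. If $J$ and $J'$ are defined, both contain the number given by Lemma 9.

Consequently,
$$P(J\text{ and }J'\text{ are defined and disjoint})\le R^{-1.9}. \tag{4}$$

*Step 2: a point of $J$ can be guessed locally.* Condition on the text in $V$. Let $q$ be the conditional probability of the event in (4), and put
$$\zeta=\inf\{y:P(J\subset(-\infty,y]\mid X|_V)>\sqrt q\}.$$
The conditional probability that $J$ lies strictly below $\zeta$ is at most $\sqrt q$. By conditional independence of $J$ and $J'$, so is the probability that it lies strictly above $\zeta$.

If the set defining $\zeta$ is empty, then $J$ is defined with conditional probability at most $\sqrt q$, and we set $\zeta=0$. In all cases,
$$P(J\text{ is defined and }\zeta\notin J)\le2E\sqrt q\le2R^{-0.95}.$$

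*Step 3: long runs are rare.* Take $k=\lceil\log R\rceil$ translates of $W$ whose enlargements are separated by about $t$. The corresponding $\zeta_1,\dots,\zeta_k$ are identically distributed and independent up to negligible error.

If one strict run covers all these translates, the intervals $J_i$ are disjoint and ordered. So either some $\zeta_i\notin J_i$, or the $\zeta_i$ are strictly monotone. Therefore a $\tau$-run covers a given interval of length $\Lambda'=C_3t\log^2R$ with probability at most
$$2/k!+2kR^{-0.95}+O(R^{-30})\le R^{-0.9}.$$

*Step 4: the contraction.* Take a $[z-R^{1/4}t,z+R^{1/4}t)$-copy. At time $s$, the texts are locked on a central interval of length $C_4t\log^3R$, except with probability $O(R^{-2}\log^3R)$.

Apply Lemma 5 $O(\log R)$ times with $\Lambda'$. By Step 3, the texts are locked on $[z-t,z+t]$ at time $t$, except with probability $O(R^{-0.9}\log R)$. This proves (3).

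To finish, fix $R\ge R_0$ and put
$$R_i=R^{4^i},\qquad t_0=T/2,\qquad t_{i+1}=t_i/R_{i+1}.$$
Take the largest $i$ with $R_i\le T^{0.01}$. Then $R_i>T^{0.0025}$ and $t_i\ge T/(2R_i^{4/3})\ge T^{0.98}$. Lemma 7 gives $e(t_i,R_it_i)\le R_i^{-3}$. Applying (3) repeatedly lowers the index to zero. ∎

### E. Proof of Theorem 1

*The cuts contain no nearly periodic set.* Fix an integer $R\ge\max(R_0,10)$, and put
$$n=R+5,\qquad\eta=10^{-4},\qquad\varepsilon=\eta/(10n),\qquad\delta=\varepsilon/10.$$
Let $F_z$ be the event that there are $x,x'\in B_{T/2}$ with
$$x\in[z-2T,z],\qquad|x'-x-nT|\le\eta T.$$

By Theorem 2, the cuts in $[z-2T,z]$ and those in $[z+(n-3)T,z+(n+1)T]$ can each be guessed with error at most $5R^{-3}$. The two guesses use stretches of text at least $T$ apart. So the joint law of these two sets of cuts is within $20R^{-3}+o(1)$ of the product law.

By Lemma 4(c), there are at most 25 choices of $x$, outside a negligible event. By the same lemma and translation invariance, a fixed interval of length $2\eta T$ contains a cut with probability at most $24\eta+o(1)$. Hence
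$$P(F_z)\le20R^{-3}+600\eta+o(1)<0.1.$$
By Lemmas 2 and 3, almost surely for large $L$, $F_z$ holds in the parsing of the sample itself for at most $L/5$ positions $z$.

It follows that every subset $0=x_0<\dots<x_m=L$ of the sample's cuts at time $T/2$, with gaps $G_i=x_{i+1}-x_i$, satisfies
$$\sum_i|G_i-T|>\varepsilon L. \tag{5}$$
Suppose not. Then $m\ge(1-\varepsilon)L/T$. All but at most $n+n\varepsilon L/(\eta T)$ indices $i$ satisfy $\sum_{j=i}^{i+n-1}|G_j-T|\le\eta T$. For each such $i$, $F_z$ holds throughout $[x_i,x_{i+1})$. These intervals contain more than $0.8L$ positions, a contradiction.

*Lower bound.* By (2) and Borel-Cantelli, the sample is almost surely not a proper power for large $L$. So NSRPS stops only when one symbol remains.

Let $m$ be the number of tokens when the largest pair frequency first falls below 2. Every later step removes one symbol, so $N\ge m-1$. The word of every token created so far occurs at two different positions in the sample.

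We show that tokens of length at least $k=\lceil(1+\delta)T\rceil$ cover $o(L)$ positions. Call $x$ *repeated* if $X[x,x+k)$ also occurs elsewhere in the sample.

- Repetition within distance $2k$ has negligible probability, by (2).
- The text beyond that distance on either side is independent of $X[x,x+k)$ up to negligible error, and it contains at most $L$ words of length $k$.
- By Lemma 1(b), the word at $x$ has $\mu\le L^{-1-\delta/2}$ outside a negligible event.

Thus $x$ is repeated with negligible probability. For $2^i\le L<2^{i+1}$, dominate the number of repeated positions by using sample length $2^{i+1}$ and the value of $k$ at $2^i$. Markov's inequality and Borel-Cantelli then show that this number is almost surely $O(L/T^2)$.

A token of length $l\ge k$ contains at least $l-k+1\ge l/k$ repeated positions. So these tokens cover $O(L/T)$ positions, as claimed.

If $m\le(1+\delta)L/T$, the token lengths $G_i$ would satisfy
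$$\sum|G_i-T|=mT-L+2\sum(G_i-T)_+\le\delta L+2\delta Tm+o(L)\le4\delta L.$$
This contradicts (5). Hence $N\ge(1+\delta)L/T-1$.

*Upper bound.* At time $(1-\delta)T$, take every second cut, together with the endpoint $L$. Let there be $m$ gaps $G_i$. All but possibly the last are pairs of tokens. By observation 2,
$$N\le2L^{1-\delta}+2m.$$

Only $o(L/T)$ gaps are shorter than $(1-2\delta)T$. Indeed, by Lemmas 1(b) and 3, the word of such a gap has $\mu\ge L^{-(1-1.5\delta)}$, except at a negligible fraction of starting positions. There are at most $TL^{1-1.5\delta}$ such words, and each occurs as a pair at most $2L^\delta$ times. In particular, $m\le1.1L/T$.

If $m\ge(1-\delta)L/T$, then
$$\sum|G_i-T|=L-mT+2\sum(T-G_i)_+\le\delta L+4\delta Tm+o(L)\le6\delta L,$$
again contradicting (5). Therefore $N\le(2-2\delta+o(1))L/T$. ∎

### F. Comparison with other measures

By Theorem 1 and [1], all limit points of $N/C_{LZ}$ lie in $[1+\delta,2-\delta]$.

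Theorem 1 also shows that Re-Pair is not asymptotically optimal on typical inputs. Fix $\alpha>0$ and cut the sample into blocks of length $(1-\alpha)T$. By Lemmas 1 and 3, all but $o(L/T^2)$ blocks belong to a set of at most $L^{1-\alpha/2}$ words. Give each of these words a rule and spell out the other blocks. This grammar has size $(1+o(1))L/((1-\alpha)T)$.

Since $\alpha$ is arbitrary, the Re-Pair grammar exceeds the smallest grammar by a factor of at least $1+\delta-o(1)$, almost surely. In particular, this holds for uniformly random binary strings.

## V. Chaotic Sequences from the Logistic and Skew-Tent Maps

The Logistic map is $f_a(x)=ax(1-x)$. It is *Collet-Eckmann* if $|(f_a^n)'(f_a(1/2))|$ grows exponentially. This holds at $a=4$ and at Lebesgue-almost every parameter without an attracting periodic orbit [14]. Such a map has a unique absolutely continuous invariant probability $\nu$, with Lyapunov exponent $\lambda(a)>0$.

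**Theorem 3.** *Let $f_a$ be Collet-Eckmann. Divide $[0,1]$ into finitely many intervals, with $1/2$ among the division points. For $\nu$-almost every initial condition, the symbolic sequence satisfies*
$$1+\delta\le\liminf\frac{N\log L}{\lambda(a)L}\le\limsup\frac{N\log L}{\lambda(a)L}\le2-\delta.$$

This covers the partitions into 2, 4 and 8 equal bins used in [4].

*Proof.* We use three published results.

1. The map has an expanding induced map with full diffeomorphic branches, bounded distortion and exponential return-time tails [15]. The invariant measure of the associated tower projects to $\nu$.
2. On an aperiodic tower with exponential tails, densities with uniformly bounded log-Hölder constants converge to equilibrium in total variation at a uniform exponential rate [16]. If the return times have greatest common divisor $p$, this applies to the $p$-th iterate on each cyclic component.
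3. The entropy of $\nu$ equals $\lambda(a)$, and the partition at $1/2$ generates [17].

Start the tower in equilibrium on one cyclic component. Each tower element projects to one side of $1/2$, because the branches are diffeomorphisms. So the two-bin process $Z$ is a symbol-by-symbol function of the tower itinerary.

After any given time, a return to the base occurs within $n/2$ steps, except with exponentially small probability. Conditional on the itinerary up to that return, bounded distortion gives a density on the base with uniformly bounded log-Hölder constant. By result 2, its law is exponentially close to equilibrium after the remaining steps. Thus $\beta_Z(n)$ decays exponentially, and the two-sided extension of $Z$ is rapidly mixing.

Now let $X$ be the process for the given bins. The cylinders of $Z$ are intervals. So $Z[i,i+k)$ determines $X_i$ unless its cylinder contains a division point. By (2), this has probability $O(k^{-j})$ for every $j$. Also, $X_i$ is a function of $Z_i,Z_{i+1},\dots$. Therefore
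$$\beta_X(n)\le\beta_Z(n/2)+\sum_{k\ge n/2}O(k^{-j})\qquad\text{for every }j\ge2.$$
Hence $X$ is rapidly mixing, and result 3 gives $h=\lambda(a)$. Apply Theorem 1 on each cyclic component. ∎

For the Skew-Tent map with peak at $a\in(0,1)$, the partition at $a$ gives independent symbols under Lebesgue measure. The last paragraph of the proof then shows that the sequence binned at $1/2$, as in [4], has $\beta(n)=O(n^{-k})$ for every $k$. It is a nonconstant factor of an independent process, so its entropy rate is positive and Theorem 1 applies. This rate is at most $-a\log a-(1-a)\log(1-a)$, which is less than one bit when $a\ne1/2$, although the two symbols are equally likely.

## VI. Conclusions and Future Work

The number of NSRPS iterations is proportional to $hL/\log L$ within universal factors that lie strictly between 1 and 2. For almost every chaotic Logistic map, this gives a rigorous form of the relation observed in [4]. It also shows that normalizing $N$ as one normalizes Lempel-Ziv complexity overestimates the Lyapunov exponent, however long the record.

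The constant $\delta$ produced by the proof is very small, and we have not tried to optimize it. The results are asymptotic and make no claim about sequences of 50 or 100 samples. We have not proved that $N\log L/(hL)$ converges. It remains to decide whether it does, and whether the limit is the same for all rapidly mixing sources. If so, a single constant would correct the bias.
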